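\documentclass[a4paper,twocolumn,aps,prl,fleqn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\setlength{\parskip}{0.3em}
\title{Refocusing of a Fermionic Superfluid beyond the Polytropic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Fermionic superfluid released from a cigar-shaped trap of anisotropy $\lambda$ into a magnetic saddle potential, using zero-temperature hydrodynamics with a general Equation-of-State (EoS) and no scaling ansatz. For a slender cloud, the effective polytropic index that fits the aspect ratio is the ratio of integrated pressure to release energy. This index does not describe the axial refocusing. We prove that near unitarity the focal time is shifted by $\lambda^{4/3}F(\sigma)$, where $\sigma\propto\lambda^{-2/3}/k_Fa$. The function $F$ is an explicit transform of the EoS of the whole BEC-BCS crossover and grows as $|\sigma|^{1/2}$. Trap-averaged indices underestimate this shift by a factor that diverges as $\lambda^{-1/3}$. We also express the slope of the quasi-frequency at resonance through Tan's contact.
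\end{abstract}

\maketitle

\section{Introduction}

Near a Feshbach resonance, a two-component Fermi gas can be tuned from a molecular Bose-Einstein condensate (BEC) to a BCS superfluid~\cite{RMP}. Its zero-temperature Equation-of-State (EoS) is a universal function of $1/k_Fa$, with $k_F$ the Fermi momentum and $a$ the scattering length~\cite{Navon,Ku}. It takes the polytropic form $\mu\propto n^\gamma$ only at unitarity and in the two weak-coupling limits.

Expansion is a standard probe of this EoS. For a polytrope the flow is an exact dilation~\cite{Castin,Menotti}, whose symmetries at unitarity are well understood~\cite{Kuznetsov}. For other EoS, a dilation has been imposed as an approximation, with the force either averaged over the cloud~\cite{Menotti,Hu} or evaluated at its center~\cite{Diana}. The first correction in $1/a$ has been measured and modeled within the scaling approximation~\cite{Elliott}, and it is known to grow logarithmically with time in a three-dimensional expansion~\cite{Maki}. Wang \emph{et al.}~\cite{Wang} observed the refocusing of a $^6$Li superfluid in a magnetic saddle. They fitted an effective index $\bar\gamma$, left its theoretical determination open, and used it to compute the quasi-frequency $f_0$ of the motion. They also found that $f_0$ changes most rapidly near resonance.

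In this Letter, we treat that expansion without assuming a polytrope or a dilation. We first identify $\bar\gamma$ from energy balance. Our main result is a scaling law for the refocusing, Eq.~(\ref{law}), which no trap-averaged index reproduces. Its origin is simple. A cigar expands in two directions, so its volume grows as $t^2$. The unitary force on the long axis then decays as $t^{-4/3}$ and gives a finite impulse. The $1/a$ correction decays only as $t^{-2/3}$, and its impulse keeps growing until the dilute gas leaves the unitary regime.

We prove the law for every hydrodynamic flow whose energy does not increase, including flows with shocks. To our knowledge, it has not been obtained before even within the scaling approximation. We then follow the cloud through the turning point and derive the slope of $f_0$ at resonance.

\section{Model}

We set the atomic mass and the radial trap frequency to one, so that $(\omega_x,\omega_y,\omega_z)=(\lambda,1,1)$. The cloud starts at rest in Thomas-Fermi equilibrium. For $t>0$ it moves in the potential $W=\frac{\lambda^2}{2}\sum_i\kappa_ir_i^2$, with $\kappa=(1,1,-2)$, according to
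\begin{align}
&\partial_tn+\nabla\cdot(n\mathbf v)=0,\nonumber\\
&\partial_t(n\mathbf v)+\nabla\cdot(n\mathbf v\mathbf v)+\nabla P=-n\nabla W.\label{euler}
\end{align}
We allow any weak solution with finite mass, second moments and energy, and with non-increasing total energy. Dots denote $d/dt$, and primes on radii denote $d/d\theta$, with $\theta=\lambda t$.

The energy density $\varepsilon(n)$ and the chemical potential $\mu=d\varepsilon/dn$ exclude the dimer binding energy. We write $\varepsilon=\frac35nE_F(n)\xi(\eta)$, where $\eta$ is the local value of $1/k_Fa$. Near unitarity $\xi=\xi_0-\zeta\eta+\dots$, with $\zeta$ proportional to Tan's contact~\cite{Tan}. We choose units of length and density such that initially $\mu=1/2$ at the center, and $\mu=n^{2/3}/2$ at unitarity. Then
\begin{equation}\label{eos}
P=\tfrac15n^{5/3}q(\eta),\qquad c^2\equiv\frac{dP}{dn}=\tfrac13n^{2/3}h(\eta),
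\end{equation}
where $q=(\xi-\eta\xi'/2)/\xi_0$, $h=q-\eta q'/5$ and $\eta=un^{-1/3}$. The detuning is $u=\xi_0^{1/4}/k_Fa$ to first order, where from now on $k_F$ is the trap Fermi momentum of Ref.~\cite{Wang}.

We assume that $h$ is continuously differentiable and that
\begin{equation}\label{hyp}
h\asymp\frac1{1+\eta_+},\qquad 0<\gamma_-\le\frac{dc^2}{d\mu}\le\gamma_+ .
\end{equation}
Here $\eta_+=\max(\eta,0)$, and $\asymp$ means that the ratio lies between two positive constants. These conditions say that the sound speed grows with density and has the usual BEC and BCS behavior. Since $q(\eta)=5\int_0^1k^4h(\eta/k)dk$, $q$ is bounded and $|q-1|\le C|\eta|$.

Spatial integrals without an explicit measure stand for $\lambda\int d^3r$. Let $\Pi=\int P$ and $U=\int\varepsilon$, with initial values $\Pi_0$ and $U_0$. Let $R_i^2=\int nr_i^2$ and $B_i=R_i(t)/R_i(0)$. Equation~(\ref{euler}) gives the virial relation $\frac12d^2R_i^2/dt^2=\int nv_i^2+\Pi-\kappa_i\lambda^2R_i^2$~\cite{Elliott}, and equilibrium gives $\omega_i^2R_i^2(0)=\Pi_0$. Hence, exactly,
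\begin{equation}\label{moment}
\ddot B_i+\kappa_i\lambda^2B_i=\frac{\omega_i^2}{B_i}\,\frac{\Pi+2T_i}{\Pi_0},
\end{equation}
where $T_i=\frac12\min_\alpha\int n(v_i-\alpha r_i)^2$.

At unitarity, the dilation with factors $b_i$ and volume $V=b_xb_yb_z$ obeys
\begin{equation}\label{unitary}
\ddot b_i+\kappa_i\lambda^2b_i=\omega_i^2V^{-2/3}/b_i .
\end{equation}
Fix $\theta_*<\pi/2$, and let $\theta\le\theta_*$ and $\lambda$ be small. The right side is positive, so comparison with the free oscillator gives $b_i'/b_i\ge-\tan\theta$. The same comparison, started at $t=1$, gives $b_{y,z}\ge(1+t)/C$. The pressure forces are therefore integrable in $t$. It follows that $b_{y,z}\asymp1+t$, and that $b_x-\cos\theta$ and its $\theta$ derivative are $O(\lambda)$. As $\lambda\to0$ at fixed $t$, both $b_y$ and $b_z$ tend to the cylindrical solution $b(t)$, with $\dot b^2=\frac32(1-b^{-4/3})$. At fixed $\theta$,
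\begin{equation}\label{Lambda}
\lambda^2V\to\Lambda(\theta)=\frac{3}{2\sqrt2}\cos\theta\,\sin\theta\,\sinh(\sqrt2\,\theta).
\end{equation}

Two times characterize the refocusing. The aspect ratio $R_y/R_x$ first peaks at $\theta_0$, which defines the normalized quasi-frequency $f_0/f_x=\pi/\theta_0$~\cite{Wang}. The focal time
\begin{equation}\label{focal}
\theta_f=\theta+\frac\pi2+\arctan\frac{B_x'}{B_x}
\end{equation}
is read off during the approach. It is the time at which the measured $B_x$, continued as a free oscillation, would vanish.

\section{Quantitative analysis}

We begin with $\bar\gamma$, for any interaction strength. In this paragraph only, we adopt the usual slender-cloud limit: $\lambda=0$, $v_x=0$, $B_y=B_z=B$, and conserved energy. Then $\Pi_0\dot B^2+M=U_0$, with $M=U+T_y+T_z$. Since $\Pi\ge\gamma_-U$ and $\gamma_-\le2/3$, Eq.~(\ref{moment}) gives
\[
\dot M=-2\frac{\dot B}{B}(\Pi+T_y+T_z)\le-2\gamma_-\frac{\dot B}{B}M .
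\]
The radius is convex and unbounded, so $M\to0$ and $\dot B^2\to U_0/\Pi_0$. A polytrope has $\dot B^2\to1/\gamma$. The later ballistic aspect ratio is thus $\bar\gamma^{-1/2}\tan\theta$, with
\begin{equation}\label{gbar}
\bar\gamma=\frac{\Pi_0}{U_0}=\frac23\,\frac{E_{\rm trap}}{E_{\rm release}},
\end{equation}
where $E_{\rm trap}$ is the initial potential energy. This is the balance that underlies release-energy measurements~\cite{Bourdel}.

Near unitarity, the profile $(1-r^2)^{3/2}$ gives $\bar\gamma=\frac23(1+\beta)+o(u)$, where
\begin{equation}\label{beta}
\beta=\frac{\zeta u}{2\xi_0}\,\frac{\int_0^1r^2(1-r^2)^2dr}{\int_0^1r^2(1-r^2)^{5/2}dr}=\frac{1024}{525\pi}\frac{\zeta u}{\xi_0}.
\end{equation}
The same combination governs the shifts of collective modes~\cite{Bulgac}. The averaged index $\gamma'$ of Ref.~\cite{Wang} agrees with Eq.~(\ref{gbar}) to this order, whereas that of Ref.~\cite{Hu} has half the slope.

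The focal time behaves differently. \emph{Let $\lambda\to0$ with $\sigma=u\lambda^{-2/3}$ bounded. Then, for every flow allowed above and uniformly for $\theta\le\theta_*$,}
\begin{align}
&\theta_f(u)-\theta_f(0)=\lambda^{4/3}\big[F(\sigma,\theta)+\sigma\,o(1)\big],\label{law}\\
&F(\sigma,\theta)=\int_0^\theta\Lambda^{-2/3}\big[g(\sigma\Lambda^{1/3})-1\big]d\theta',\label{F}\\
&g(s)=\frac{256}{5\pi}\int_0^1r^2(1-r^2)^{5/2}q\Big(\frac{s}{\sqrt{1-r^2}}\Big)dr.\label{g}
\end{align}
The difficulty is that the release puts an energy of order $u^2\sim\lambda^{4/3}$ into motion that is not a dilation. This is as large as the late-time pressure that produces the shift. We must show that this energy decays. Below, $C$ denotes constants independent of $\lambda$ and $u$.

First, we set up the relative energy method of Dafermos and DiPerna~\cite{Dafermos} (see Ref.~\cite{Ghoshal} for flows with vacuum). Let $p(\mu)=\max_{n\ge0}[n\mu-\varepsilon(n)]$ be the pressure as a function of $\mu$. It vanishes for $\mu\le0$, where we define $c^2(\mu)=2\mu/3$. For reference fields $\bar{\mathbf v}$ and $\bar\mu$, put $\bar n=p'(\bar\mu)$, $\mathbf w=\mathbf v-\bar{\mathbf v}$, $K_i=\frac12\int nw_i^2$ and
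\[
D=\sum_iK_i+\int\Delta,\quad \Delta=\varepsilon(n)-n\bar\mu+p(\bar\mu)\ge0 .
\]
With $D_t=\partial_t+\bar{\mathbf v}\cdot\nabla$, the defects of the reference are
\[
\mathbf f=D_t\bar{\mathbf v}+\nabla(\bar\mu+W),\quad e=D_t\bar\mu+c^2(\bar\mu)\nabla\cdot\bar{\mathbf v}.
\]
Test the momentum equation with $-\bar{\mathbf v}$ and the continuity equation with $\bar v^2/2-\bar\mu-W$. Add the energy inequality and the identity $\frac{d}{dt}\int p=\int(\bar nD_t\bar\mu+p\nabla\cdot\bar{\mathbf v})$. The result is
\begin{align}
\dot D\le-\int\big[&n\mathbf w\cdot(\mathbf w\cdot\nabla)\bar{\mathbf v}+Q\,\nabla\cdot\bar{\mathbf v}\nonumber\\
&+n\mathbf w\cdot\mathbf f+(n-\bar n)e\big],\label{rel}
\end{align}
where $Q=P(n)-p(\bar\mu)-c^2(\bar\mu)(n-\bar n)$. Since $P''/\varepsilon''=dc^2/d\mu$, Taylor's formula gives $\gamma_-\Delta\le Q\le\gamma_+\Delta$. This also holds for $\bar\mu<0$, where $Q=P+\frac23n|\bar\mu|$ and $\Delta=\varepsilon+n|\bar\mu|$.

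For any function $\chi$, the definition of $p$ gives $n\chi\le\Delta+p(\bar\mu+\chi)-p(\bar\mu)$. Equation~(\ref{hyp}) gives $p''=n/c^2\le C(\sqrt{\mu_+}+|u|)$, and $|u|\le CV^{-1/3}$ because $\sigma$ is bounded. Therefore, whenever $\bar\mu$ and $|\chi|$ are at most $CV^{-2/3}$,
\begin{equation}\label{young}
\Big|\int(n-\bar n)\chi\Big|\le D+CV^{-1/3}\int\chi^2 .
\end{equation}

Second, we compare the flow with a dilation of its initial profile $n_0$. Introduce $\rho_i=\omega_ir_i/b_i$, $\psi=1-\rho^2$ and the running detuning $s=uV^{1/3}$. The measure is $Vd^3\rho$, and $\mu(n_0)=\psi/2$ for $\psi>0$. Take $\bar v_i=v_i^0\equiv\dot b_ir_i/b_i$. Take $\bar\mu=\mu(n_0/V)$ for $\psi>0$, and $\bar\mu=\mu^0\equiv V^{-2/3}\psi/2$ elsewhere. Then $D(0)=0$ and $e=0$. The force defect vanishes for $\psi<0$, and for $\psi>0$ it is
\[
f_i=\frac{\omega_i\rho_i}{b_iV^{2/3}}\left[1-\frac{h(sn_0^{-1/3})}{h(un_0^{-1/3})}\right].
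\]
By Eq.~(\ref{hyp}), $\psi^{3/2}/C\le n_0\le C\psi$, and the bracket is at most $C\min(1,|s|/\sqrt\psi)$ in magnitude. Also $\omega_i/b_i\le CV^{-1/2}$. Thus $f^2\le CV^{-5/3}\chi$, where $\chi=V^{-2/3}\min(1,s^2/\psi)$ for $\psi>0$ and $\chi=0$ elsewhere.

Both $\int\bar n\chi$ and $V^{-1/3}\int\chi^2$ are at most $Cs^2V^{-2/3}=Cu^2$. Equation~(\ref{young}) then gives $\int n\chi\le D+Cu^2$. By the Cauchy-Schwarz inequality and $V\asymp(1+t)^2$, Eq.~(\ref{rel}) becomes
\begin{equation}\label{gron}
\dot D\le-2\gamma_-H(D-K_x)+C\lambda D+C\frac{D+u^2}{(1+t)^{5/3}},
\end{equation}
where $H=[\min(\dot b_y/b_y,\dot b_z/b_z)]_+$. Gronwall's inequality yields $D\le Cu^2$ up to $\theta_*$. The radial expansion damps every part of $D$ except $K_x$.

Third, we show that $K_x=o(u^2)$ on any fixed interval $t\le t_1$. With $k=n^{1/3}$, we have $c^2=k^2h(u/k)/3$ and $\mu=\int_0^kk'h(u/k')dk'$. The ratio $[h(\eta)-1]/\eta$ is bounded and tends to $h'(0)$ as $\eta\to0$. Hence, uniformly for bounded $\mu$,
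\[
c^2(\mu)=\tfrac23\mu-\tfrac13uh'(0)\sqrt{2\mu_+}+o(u).
\]
Choose a polynomial $S(\bm\rho)$ within $\delta$ of $\sqrt{\psi_+}$ on $\rho\le2$. Let $\phi(\bm\rho,t)$ solve
\begin{align*}
&\ddot\phi+\frac{2\dot V}{3V}\dot\phi-\nabla_\perp\mu^0\cdot\nabla_\perp\phi-\frac23\mu^0\nabla_\perp^2\phi\\
&\qquad=-\tfrac13h'(0)\dot VV^{-4/3}S
\end{align*}
with zero initial data. Here $\nabla_\perp=(\partial_y,\partial_z)$, and time derivatives are taken at fixed $\bm\rho$. The operator does not raise the degree of a polynomial. The equation is thus a finite linear system, whose solution is bounded for $t\le t_1$, uniformly in $\lambda$.

Cut $\phi$ off smoothly between $\rho=2$ and $\rho=3$. Use the new reference $\bar{\mathbf v}=\mathbf v^0+u\nabla_\perp\phi$, $\bar\mu=\mu^0-u\dot\phi$, and call its relative energy $\tilde D$. For $\rho\le2$, substitution gives
\[
|\mathbf f|\le C_\delta|u|(\lambda+|u|),\qquad |e|\le|u|\,[C\delta+o(1)].
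\]
For $2\le\rho\le3$, the defects are at most $C_\delta|u|$, while $\bar n=0$ and $n\le C\Delta$. This shell contributes at most $C_\delta|u|\tilde D$ to Eq.~(\ref{rel}). For $\rho>3$ the defects vanish. Since $\tilde D(0)=0$, Eqs.~(\ref{rel}) and (\ref{young}) give $\tilde D\le Cu^2[\delta^2+o(1)]$, with $C$ depending on $t_1$ but not on $\delta$. The two references have the same axial velocity, so $K_x\le\tilde D$. As $\delta$ is arbitrary, $K_x=o(u^2)$.

Returning to the first reference and Eq.~(\ref{gron}), we obtain
\[
\limsup_{\lambda\to0}\frac{D(t_1)}{u^2}\le C\int_0^{t_1}\Big[\frac{b(t)}{b(t_1)}\Big]^{2\gamma_-}\frac{dt}{(1+t)^{5/3}},
\]
with $C$ independent of $t_1$. The right side vanishes as $t_1\to\infty$. At later times, Eq.~(\ref{gron}) gives $D\le C[D(t_1)+u^2t_1^{-2/3}]$. Therefore $D/u^2\to0$ at every fixed $\theta>0$.

Finally, we evaluate the axial impulse. Let $\bar\Pi=\int P(n_0/V)$, so that
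\begin{equation}\label{Pidiff}
\Pi-\bar\Pi=\int Q+\int c^2(\bar\mu)(n-\bar n).
\end{equation}
The first integral, and the region $\psi<0$ of the second, are $O(D)$. For $\psi>0$ we apply Eq.~(\ref{young}) to $\chi=\min(1,V^{1/3}\sqrt D)\,c^2(\bar\mu)$. Since $T_x\le K_x$,
\[
|\Pi-\bar\Pi|+2T_x\le C\big(D+V^{-1/3}\sqrt D\big).
\]
Now $V^{-1/3}\le C\lambda^{2/3}\theta^{-2/3}$. By dominated convergence, the $\theta$ integral of this error is $o(u\lambda^{2/3})$. The main term is
\[
\frac{\bar\Pi}{\Pi_0}=V^{-2/3}\,\frac{\int n_0^{5/3}q(sn_0^{-1/3})\,d^3\rho}{\int n_0^{5/3}q(un_0^{-1/3})\,d^3\rho}.
\]
It differs from $V^{-2/3}$ by at most $C|u|\lambda^{2/3}\theta^{-2/3}$. Moreover $n_0\to\psi_+^{3/2}$, $s/\sigma\to\Lambda^{1/3}$ and $u/\sigma\to0$. By dominated convergence, the $\theta$ integral of the difference is $\lambda^{4/3}F+o(u\lambda^{2/3})$. Equations~(\ref{moment}) and (\ref{focal}) give
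\begin{equation}\label{phase}
\frac{d\theta_f}{d\theta}=\frac{\Pi+2T_x}{\Pi_0\,(B_x^2+B_x'^2)} .
\end{equation}
By Eq.~(\ref{moment}) and the bounds just obtained, $B_x^2+B_x'^2=1+O(\lambda)$, and it differs from its unitary value by $O(u\lambda^{2/3})$. As $\int V^{-2/3}d\theta=O(\lambda)$, this factor changes the shift only by $O(u\lambda^{5/3})$. This proves Eq.~(\ref{law}).

The integral in Eq.~(\ref{F}) converges at $\theta=\pi/2$, and we call that value $F(\sigma)$. It is linear at small $\sigma$. At large $|\sigma|$, any region away from $\theta=0$ contributes $O(1)$, since $g$ is bounded. Near $\theta=0$ we have $d\theta=\sqrt{2/3}\,[1+O(\Lambda)]\,d\sqrt\Lambda$. Changing the variable to $|\sigma|\Lambda^{1/3}$ gives
\begin{align}
&F(\sigma)=A_\pm|\sigma|^{1/2}+O(1),\qquad\sigma\to\pm\infty,\label{wings}\\
&A_\pm=\sqrt{\frac32}\,\frac{128}{5\pi}\,\mathrm B\Big(\frac32,\frac{13}4\Big)\int_0^\infty\frac{q(\pm\eta)-1}{\eta^{3/2}}\,d\eta,\nonumber
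\end{align}
where $\mathrm B$ is the Euler beta function. For a pressure that falls toward the BEC side, $A_+<0<A_-$. The wings of the law thus form a square-root cusp $A_\pm\lambda|u|^{1/2}$, rounded over $|1/k_Fa|\sim\lambda^{2/3}$. A smooth EoS produces an arbitrarily narrow feature at resonance.

A polytrope would instead put $V^{-\gamma}$ in the numerator of Eq.~(\ref{phase}). Near $\gamma=2/3$, both $\int V^{-\gamma}d\theta$ and its $\gamma$ derivative are $O(\lambda)$. Any index of the form $2/3+O(u)$, including $\gamma'$ and Eq.~(\ref{gbar}), therefore predicts a shift $O(\lambda u)$, whereas the true shift is of order $\lambda^{2/3}u$. Equation~(\ref{law}) also decides between the two non-polytropic approximations. The averaged force~\cite{Menotti,Hu} is $\bar\Pi/\Pi_0$ and gives the correct limit. The central force~\cite{Diana} replaces $g$ by $h$ and underestimates $F'(0)$ by the factor $512/105\pi\approx1.55$.

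We now turn to the quasi-frequency itself, and let $u\to0$ at fixed $\lambda$. On any finite time interval, including the turning point, the $b_i$ stay between positive constants. The second step above still gives $D=O(u^2)$, so $T_i=O(u^2)$. In Eq.~(\ref{Pidiff}), $c^2(\bar\mu)$ equals $V^{-2/3}\psi/3$ up to an $O(u)$ term supported in $\rho\le1$. Equation~(\ref{young}) and mass conservation give
\[
\frac{\Pi-\bar\Pi}{\Pi_0}=-\frac{V^{-2/3}}3\sum_i\Big(\frac{B_i^2}{b_i^2}-1\Big)+O(u^2).
\]
Also $\bar\Pi/\Pi_0=V^{-2/3}[1+\beta(1-V^{1/3})]+o(u)$. To first order in $u$, Eq.~(\ref{moment}) is therefore
\begin{align}
&\ddot B_i+\kappa_i\lambda^2B_i=\omega_i^2G/B_i,\nonumber\\
&G=(1+\beta)\mathcal V^{-2/3}-\beta\mathcal V^{-1/3},\label{closed}
\end{align}
with $\mathcal V=B_xB_yB_z$. An equation of this form was obtained in Ref.~\cite{Elliott} from the scaling approximation. Here it is exact to first order, for every $\lambda$.

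We evaluate $d\theta_0/d\beta$ at $\beta=0$ for small $\lambda$, splitting the motion at a fixed $\theta_1<\pi/2$ with $\cos\theta_1<1/4$. Before $\theta_1$ the aspect ratio increases, and $d\ln\mathcal V/d\beta$ is bounded. Equation~(\ref{phase}) gives $d\theta_f/d\beta=\int(dG/d\beta)d\theta+O(\lambda^{5/3})$. Substitution in Eq.~(\ref{unitary}) shows that $b\sin\theta/\theta$ and $b\sinh(\sqrt2\theta)/(\sqrt2\theta)$ solve the radial equations with $O(\lambda^2)$ defects. Hence $V=b^2\,(2\Lambda/3\theta^2)[1+O(\lambda)]$. The terms of $dG/d\beta$ proportional to $V^{-2/3}$ may be integrated on the cylindrical solution, with error $O(\lambda^{4/3})$. The term $-V^{-1/3}$ gives its outer limit plus a finite part from $t\sim1$. Thus
\begin{equation}\label{outer}
\frac{d\theta_f}{d\beta}\Big|_{\theta_1}=-\lambda^{2/3}\!\int_0^{\theta_1}\!\Lambda^{-1/3}d\theta+J\lambda+O(\lambda^{4/3}),
\end{equation}
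where $J$ is the finite part of $\partial_\beta\int G\,dt$ for the cylinder. With $k=B^{-2/3}$, the cylinder obeys $\dot B^2=\frac32[1-k^2-\beta(1-k)^2]$, so
\begin{align*}
J&=\sqrt{\frac32}\ \mathrm{f.p.}\!\int_0^1\!\Big[\frac{(1-k)^2}{2\sqrt k\,(1-k^2)^{3/2}}-\frac{1-k}{k^{3/2}\sqrt{1-k^2}}\Big]dk\\
&=\sqrt{\frac32}\,\Big[\frac12\mathrm B\Big(\frac14,\frac12\Big)+\frac34\mathrm B\Big(\frac34,\frac12\Big)\Big]\approx5.41 .
\end{align*}

After $\theta_1$ we regularize the turning point. Put $B_x=\ell^3$, $Y=\lambda B_y$ and $Z=\lambda B_z$. Then $\ell^2G=m_1-m_2\ell$, with $m_1=(1+\beta)(\lambda^2/YZ)^{2/3}$ and $m_2=\beta(\lambda^2/YZ)^{1/3}$. The axial energy
\[
E=\tfrac12(B_x'^2+B_x^2)+\frac{3m_1}{2\ell^2}-\frac{3m_2}{\ell}
\]
obeys $dE/d\theta=-G\,d\ln(YZ)/d\theta$. With $\tau=\ell B_x'$ as the independent variable,
\begin{align*}
&\tau^2=2E\ell^2-\ell^8-3m_1+6m_2\ell,\\
&\frac{d\theta}{d\tau}=\frac{3\ell^2}{2E-4\ell^6+3m_2/\ell}.
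\end{align*}
Here $E\approx1/2$, so at $m_2=0$ the denominator is bounded away from zero and $\ell^2$ is a smooth function of $E$ and $\tau^2+3m_1$. The equations for $(\theta,E,Y,Z,Y',Z')$ are then smooth in these variables and in $\lambda^{4/3}$. At $\lambda=0$ they describe a free oscillation, which reaches $\tau=0$ at $\theta_f$. The aspect ratio has a nondegenerate maximum at $\tau=\ell^4Y'/Y$, within a negligible time $O(\lambda^4)$ of $\tau=0$.

The derivatives of these equations with respect to $m_2$ are smooth multiples of $\ell$ and of $m_1/\ell=O(\lambda^{2/3})$. Also, $\ell$ is within $O(\lambda^{2/3})$ of its value at $\lambda=0$. So $d\theta_0/d\beta$ equals Eq.~(\ref{outer}) plus $C_1\lambda^{2/3}+O(\lambda^{4/3})$, with $C_1=O(\cos^{2/3}\theta_1)$ independent of $\lambda$. The total coefficient of $\lambda^{2/3}$ cannot depend on $\theta_1$, and we find it by letting $\theta_1\to\pi/2$. Using Eq.~(\ref{beta}), the slope at resonance is
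\begin{align}
\frac{d(f_0/f_x)}{d(1/k_Fa)}={}&\frac{1024\,\zeta}{525\pi^2\xi_0^{3/4}}\Big(\frac{f_0}{f_x}\Big)^2\nonumber\\
&\times\big[I\lambda^{2/3}-J\lambda+O(\lambda^{4/3})\big],\label{slope}
\end{align}
where $I=\int_0^{\pi/2}\Lambda^{-1/3}d\theta\approx3.37$.

Ref.~\cite{Wang} has $\lambda\approx0.08$, and reports $f_0/f_x=1.806(2)$ at unitarity and $1.73$ near $1/k_Fa=-0.25$. The mean slope between these points is $0.30$. With $\xi_0=0.376$~\cite{Ku} and $\zeta=0.93$~\cite{Navon}, the two terms of Eq.~(\ref{slope}) give $0.24$, and the width scale is $\lambda^{2/3}\approx0.19$. The sign and size agree without fitted parameters, which suggests that dilution contributes to the rapid variation seen near resonance. This is not a precision test. At this anisotropy the second term cancels about two thirds of the first, so the remainder matters, and an accurate slope requires solving Eq.~(\ref{closed}) at finite $\lambda$.

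\section{Conclusion}

In summary, the radial and axial motions of an elongated Fermionic superfluid measure different properties of its EoS. The radial motion measures the initial energy ratio in Eq.~(\ref{gbar}). The axial focal time follows the scaling law in Eq.~(\ref{law}), whose square-root wings involve the EoS of the whole crossover. No single polytropic index describes both.

The results hold within ideal zero-temperature hydrodynamics, without viscosity or pair breaking. The full scaling law concerns the extrapolated focal time; for the actual peak of the aspect ratio, we have derived the slope at resonance. Since $\partial F/\partial\theta$ gives $g(s)$ directly, a time-resolved measurement of the axial radius could scan the EoS far from unitarity, using a cloud prepared close to resonance.

\end{document}
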